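\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Convexity and mean curvature flow in higher codimension]{Convexity has no preserved analogue for mean curvature flow in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

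\begin{document}

\begin{abstract}
We show that, in codimension at least two, a pointwise curvature condition preserved by mean curvature flow is vacuous if it admits all strictly convex hypersurfaces and all small perturbations of a round sphere. For scale invariant conditions in dimension $n$, the obstruction appears when the ratio of principal curvatures reaches order $\sqrt n$, and this order is sharp. We also prove that submanifolds which are pointwise close to pinched convex hypersurfaces nevertheless shrink to round points.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Convexity and preserved curvature conditions}
Much of the theory of mean curvature flow of hypersurfaces rests on convexity and its weaker variants. Huisken \cite{Huisken84} proved that a closed strictly convex hypersurface stays convex and shrinks to a round point. Mean convexity and two-convexity are preserved as well, and they underlie the convexity estimates and the surgery construction of Huisken and Sinestrari \cite{HS99,HS09}.

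In higher codimension the second fundamental form $A$ and the mean curvature $H$ are vector valued, and it is not clear what should replace these conditions. Lynch and Nguyen \cite{LynchNguyen} single out the lack of a notion of mean convexity as the foremost difficulty in extending the hypersurface theory. The usual substitute is due to Andrews and Baker \cite{AndrewsBaker10}. They showed that $|A|^2<\frac{4}{3n}|H|^2$ is preserved in dimension $n\geq2$, and that closed submanifolds with
\begin{align}\label{eq:AB}
|A|^2<\min\Big\{\frac{4}{3n},\frac1{n-1}\Big\}|H|^2
\end{align}
shrink to round points. Quadratic pinching is also the hypothesis of Naff's planarity estimate \cite{Naff22} and of the convexity estimates and surgery of Lynch and Nguyen \cite{LynchNguyen,LynchNguyenSurgery}. For hypersurfaces, however, it excludes many convex ones.

Other preserved conditions have since been found. Baker and Nguyen \cite{BakerNguyen17} used the normal curvature to enlarge the condition for surfaces in $\R^4$. Recently, Chow \cite{Chow26} asked for preserved conditions on the full second fundamental form that admit more immersions, and he constructed two such cones for $n\geq10$. Both lie in $\{|A|^2\leq\frac2n|H|^2\}$. Nguyen and Vogiatzi \cite{NguyenVogiatzi26} introduced a preserved condition called quadratic convexity. They point out that it, too, is stronger than convexity in codimension one.

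These works leave open whether convexity, two-convexity or mean convexity has any preserved extension to higher codimension. To make the question precise, fix a dimension $n\geq2$ and a codimension $k\geq2$, and put $V=\Sym^2(\R^n)\otimes\R^k$. A \emph{curvature condition} is any $O(n)\times O(k)$-invariant subset $K\subset V$. For a unit vector $\nu\in\R^k$, we call $h\otimes\nu$ \emph{convex} if $h$ is positive definite, and \emph{round} if $h$ is a positive multiple of the identity $I$. An extension of any of the three conditions must contain all convex tensors. The convex tensors alone give nothing new, since the Codazzi equation then confines the submanifold to an $(n+1)$-plane. So we also ask that small perturbations of a round sphere be admitted. Our first theorem answers the question in the negative.

\begin{theorem}\label{thm:main}
Let $K$ be a curvature condition which contains every convex tensor and has a round tensor in its interior. If $K$ is preserved by mean curvature flow of closed submanifolds of $\R^{n+k}$, then $K=V$.

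More precisely, for every $B\in V$ and $\eps>0$ there is an embedded $n$-sphere in $\R^{n+k}$ with flat normal bundle and the following properties. At each point, $A$ is either convex or within $\eps$ of a tensor $I\otimes\nu$ with $|\nu|=1$. Under mean curvature flow, $A$ equals $B$, in suitable orthonormal frames, at some point and some time $t\in(0,\eps)$.
\end{theorem}

The set $K$ is not assumed to be open, closed or scale invariant. Taking $B=0$, we see that even $H\neq0$ can be lost from such initial data.

One might still hope for a family of preserved cones, one for each pinching ratio, which become thinner as the pinching deteriorates. The next theorem excludes this.

\begin{theorem}\label{thm:quant}
Let $K$ be a scale invariant preserved curvature condition. If the interior of $K$ contains
\begin{align*}
\diag(s,1,\dots,1)\otimes\nu\qquad\text{for all }\ 1\leq s\leq\sqrt{40n}+44,
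\end{align*}
then $K=V$.
\end{theorem}

We have not optimized the constants. The order $\sqrt n$ is sharp, because the open preserved cone $\{|A|^2<\frac4{3n}|H|^2\}$ contains these tensors for $1\leq s\leq1+\sqrt{n/3}$.

Our starting point is Kunikawa's proof \cite{Kunikawa26} that flatness of the normal bundle is not preserved. He isolates a gradient term in the evolution equation which the pointwise condition does not control, turns it into a criterion at one point at time zero, and meets the criterion with an explicit ansatz. We apply this idea to an unknown condition $K$. For rotationally symmetric data at a small scale, the ratio of the two principal curvature vectors is a complex number $1+v$. Its evolution contains the gradient term $2i(\im v)v'$, which vanishes for hypersurfaces. This term forces a definite amount of curvature on the boundary of a planar slice of $K$, and a long slice cannot have that much. To reach a prescribed tensor $B$, we turn the normal direction slowly through many scales and place convex ridges in between.

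That invariant regions of parabolic systems must satisfy a convexity condition goes back to Chueh, Conley and Smoller \cite{CCS77}. The equation for $v$ is a radial complex Burgers equation. Pol\'a\v{c}ik and \v{S}ver\'ak \cite{PolacikSverak08} used zeros of complex caloric functions to produce singularities of the one-dimensional equation. Changing a $2$-jet slowly in $\log|x|$ is a standard device in flexibility arguments; see \cite{BarHanke22}.

\subsection{Convergence without a preserved condition}
The results above concern preservation, and they do not rule out a convergence theorem. Where $H\neq0$, we write
\begin{align*}
\nu=\frac{H}{|H|},\qquad h=\langle A,\nu\rangle,\qquad A^-=A-h\otimes\nu.
\end{align*}
Positivity of $h$ alone does not imply convergence to a round point, as products of spheres show \cite{NguyenVogiatzi26}. We prove that any positive pinching of $h$ suffices once $A^-$ is small enough.

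\begin{theorem}\label{thm:conv}
For every $\delta>0$ there is $\eps=\eps(n,k,\delta)>0$ such that every closed connected immersed submanifold $M^n\to\R^{n+k}$ with
\begin{align}\label{eq:pinch}
H\neq0,\qquad h\geq\delta|H|g,\qquad |A^-|\leq\eps|H|
\end{align}
shrinks to a round point under mean curvature flow.
\end{theorem}

The hypothesis is pointwise and scale invariant, and no bound on $\max|H|/\min|H|$ is assumed. Every closed strictly convex hypersurface satisfies it for some $\delta$, in contrast with the conditions in \cite{AndrewsBaker10,BakerNguyen17,Chow26,NguyenVogiatzi26}. By Theorem~\ref{thm:quant}, when $\delta<(n+\sqrt{40n}+43)^{-1}$ the only preserved cone containing \eqref{eq:pinch} is $V$. Our proof instead uses the total absolute curvature of Chern and Lashof \cite{ChernLashof57} and a compactness argument, so it gives no explicit value of $\eps$. We do not know whether a single neighborhood of all convex tensors forces convergence to a round point.

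Section~\ref{sec:prelim} reduces the flow at small scales to the heat equation and derives a necessary condition for preservation. Section~\ref{sec:example} constructs the spheres of Theorem~\ref{thm:main}. Sections~\ref{sec:quant} and~\ref{sec:conv} prove Theorems~\ref{thm:quant} and~\ref{thm:conv}.

\section{Preliminaries and a necessary condition for preservation}\label{sec:prelim}
\subsection{Notation}
Orthonormal tangent and normal frames identify the second fundamental form at a point with an element of $V$.

\begin{definition}
An immersion \emph{satisfies} a curvature condition $K$ if $A\in K$ at every point. We say that $K$ is \emph{preserved} if, whenever a closed immersion satisfies $K$, its mean curvature flow satisfies $K$ for as long as it exists.
\end{definition}

We write $P_t$ for the heat semigroup of $\R^n$. The Hessian $D^2w$ of a map $w:\R^n\to\R^k$ takes values in $V$. On any Euclidean space, $\chi$ denotes a smooth radial function with $0\leq\chi\leq1$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$.

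\subsection{The flow at small scales}
A \emph{model} is a smooth map $w:\R^n\to\R^k$ such that $w(x)=\frac12|x|^2\nu_\infty$ for $|x|\geq L$, for some $L>0$ and some unit vector $\nu_\infty$. Consider the unit sphere in $\R^n\oplus\R\nu_\infty$ centered at $\nu_\infty$. For small $\lambda>0$, replace its lower cap over $\{|x|\leq2L\lambda\}$ by the graph of
\begin{align*}
f_\lambda(x)=\lambda^2w\Big(\frac x\lambda\Big)+\Big(1-\chi\Big(\frac{x}{L\lambda}\Big)\Big)\Big(1-\sqrt{1-|x|^2}-\frac{|x|^2}{2}\Big)\nu_\infty.
\end{align*}
The result is a smooth embedded sphere $M_\lambda(w)$. On graphs we use the frames obtained from the coordinate vectors by projection and orthonormalization. On the cap we have $Df_\lambda=O(\lambda)$ and $D^2f_\lambda(x)=D^2w(x/\lambda)+O(\lambda^2)$. Hence
\begin{align}\label{eq:initialA}
A=D^2w(x/\lambda)+O(\lambda)
\end{align}
there. The rest of $M_\lambda(w)$ is part of the unit sphere.

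\begin{lemma}\label{lem:attain}
Let $\Bcal\subset V$ be the closed ball with center $B_0$ and radius $d>0$. Let $w_B$, $B\in\Bcal$, be models with the same $L$ and $\nu_\infty$ which depend continuously on $B$ in $C^\infty$. Suppose that, for some $x_0\in\R^n$ and $t_0>0$,
\begin{align*}
|P_{t_0}D^2w_B(x_0)-B|\leq d/2\qquad\text{for all }B\in\Bcal.
\end{align*}
Then for every sufficiently small $\lambda$ there is $B\in\Bcal$ such that the mean curvature flow of $M_\lambda(w_B)$ has second fundamental form $B_0$ at some point at time $\lambda^2t_0$.
\end{lemma}

\begin{proof}
All constants below are independent of $\lambda$ and $B$. The initial curvature is bounded by \eqref{eq:initialA}. By the inequality $(\partial_t-\Delta)|A|^2\leq C|A|^4$ and the derivative estimates in \cite{AndrewsBaker10}, the flows exist on a fixed time interval, with $|A|\leq C$ and $|\nabla A|\leq Ct^{-1/2}$. The immersions thus move by at most $C\sqrt t$ in $C^1$. So for a fixed time, the flow near the origin is a graph $f(x,t)$ with bounded slope over a fixed ball, and $\partial_tf=g^{ij}(Df)f_{ij}$.

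The rescaled maps $u_\lambda(x,t)=\lambda^{-2}f(\lambda x,\lambda^2t)$ satisfy
\begin{align*}
\partial_tu_\lambda=g^{ij}(\lambda Du_\lambda)\,\partial_i\partial_ju_\lambda,\qquad
|\partial_tu_\lambda|+|D^2u_\lambda|+\sqrt t\,|D^3u_\lambda|\leq C.
\end{align*}
Let $\lambda\to0$ and $B\to B'$ along a sequence. Then $u_\lambda(\cdot,0)\to w_{B'}$ locally uniformly, so $u_\lambda$ and $Du_\lambda$ are locally bounded. Any subsequential limit $u$ solves the heat equation on $\R^n\times(0,\infty)$ and satisfies $|u-w_{B'}|\leq Ct$. By uniqueness for solutions of polynomial growth, $u=P_tw_{B'}$. The bound on third derivatives gives convergence of the Hessians at $(x_0,t_0)$.

Let $\Phi_\lambda(B)\in V$ be the second fundamental form over $\lambda x_0$ at time $\lambda^2t_0$. It is continuous in $B$, and we have shown that $\Phi_\lambda(B)\to P_{t_0}D^2w_B(x_0)$ uniformly on $\Bcal$. For small $\lambda$, the map $B\mapsto B_0+B-\Phi_\lambda(B)$ therefore sends $\Bcal$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi_\lambda(B)=B_0$.
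\end{proof}

\begin{lemma}\label{lem:heat}
Let $K$ be preserved, and let $w$ be a model with $D^2w\in\Int K$ everywhere. Then $P_{t_0}D^2w(x_0)\in\Int K$ for all $x_0\in\R^n$ and $t_0>0$.
\end{lemma}

\begin{proof}
For $E\in V$, put $q_E(x)=\frac12\chi(x/R)E(x,x)$. As $R\to\infty$, the linear map $T(E)=P_{t_0}D^2q_E(x_0)$ tends to the identity. Fix $R$ so that $T$ is invertible. Put $B_*=P_{t_0}D^2w(x_0)$ and $w_B=w+q_{T^{-1}(B-B_*)}$. Then $P_{t_0}D^2w_B(x_0)=B$. For $B$ in a small closed ball about $B_*$, all values of $D^2w_B$ lie in one compact subset of $\Int K$. So $M_\lambda(w_B)$ satisfies $K$ for small $\lambda$, by \eqref{eq:initialA}. Lemma~\ref{lem:attain}, applied to smaller balls, shows that $K$ contains every $B_0$ near $B_*$.
\end{proof}

\subsection{Evolution equation for rotationally symmetric models}
We identify a plane in $\R^k$ with $\C$, with its real inner product, and set
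\begin{align*}
A_v=I+v\,e_1\otimes e_1\in\Sym^2(\R^n)\otimes\C\subset V\qquad(v\in\C).
\end{align*}
Write $r=|x|$, $\hat x=x/r$ and $\tau=\log r$. For a radial function $W(r)$ with values in $\C$, put $\eta=W_r/r$ and, where $\eta\neq0$, put $v=r\eta_r/\eta$. Then
\begin{align}\label{eq:radial}
D^2W=\eta\,(I+v\,\hat x\otimes\hat x),
\end{align}
which equals $A_v$ up to scaling and the action of $O(n)\times O(k)$. Every compactly supported smooth function $v_0(\tau)$ arises from a model with $\nu_\infty=1$, namely
\begin{align}\label{eq:radialmodel}
W(r)=\frac{r^2}2-\int_r^\infty(\eta(s)-1)s\,ds,\qquad
\eta(r)=\exp\Big(-\int_{\log r}^\infty v_0\,d\tau\Big).
\end{align}

Let $W$ evolve by the heat equation. Then $\partial_t\eta=\eta_{rr}+\frac{n+1}r\eta_r$. With primes denoting $\tau$-derivatives, this reads $r^2\partial_t\log\eta=v'+v(n+v)$. Differentiating in $\tau$, we obtain
\begin{align}\label{eq:burgers}
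r^2\partial_tv=v''+(n-2+2\re v)\,v'-2v(n+v)+2i(\im v)\,v'.
\end{align}
The last term is perpendicular to the curve $\tau\mapsto v$. Its size and sign depend on how this curve is traversed, which no pointwise curvature condition can restrict.

\subsection{A criterion at boundary points}
Let $K$ be a scale invariant preserved condition with a round tensor in its interior. Denote by $\Omega$ the connected component of $0$ in the open set $\{v\in\C\mid A_v\in\Int K\}$. It is invariant under complex conjugation, and $A_v\notin\Int K$ for $v\in\partial\Omega$.

\begin{theorem}\label{thm:criterion}
Let $v_*\in\partial\Omega$. Let $\rho$ be a smooth real function near $v_*$ such that $\rho(v_*)=0$, the gradient $\n=\nabla\rho(v_*)$ is a unit vector, and $\{\rho<0\}\subset\Omega$ near $v_*$. Then $\kappa=D^2\rho(v_*)(i\n,i\n)$ satisfies
\begin{align}\label{eq:criterion}
\kappa\geq0,\qquad(\im v_*)^2\leq2\kappa\,\langle v_*(n+v_*),\n\rangle.
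\end{align}
\end{theorem}

\begin{proof}
It suffices to show that
\begin{align*}
Q(\sigma)=\kappa\sigma^2+2\sigma\im v_*+2\langle v_*(n+v_*),\n\rangle
\end{align*}
is nonnegative for all $\sigma\in\R$. Suppose that $Q(\sigma)=-2c<0$. For small $|\tau|$, set
\begin{align*}
v_0(\tau)=v_*+i\sigma\tau\,\n-\tfrac12(\kappa\sigma^2+c)\tau^2\,\n.
\end{align*}
Then $\rho(v_0(\tau))=-\frac c2\tau^2+O(\tau^3)$. Since $\Omega$ is connected and contains $0$, this germ extends to a compactly supported smooth function with $v_0(\tau)\in\Omega$ for all $\tau\neq0$.

For $z\in\C$, evolve the model \eqref{eq:radialmodel} associated with $v_0+z\chi$ by the heat equation. Let $\Psi(z,t)$ be the value of $v$ at $r=1$ and time $t$. This is smooth for small $|z|$ and small $t\geq0$, and $\Psi(z,0)=v_*+z$. By \eqref{eq:burgers},
\begin{align*}
\langle\partial_t\Psi(0,0),\n\rangle=-Q(\sigma)-c=c.
\end{align*}
The implicit function theorem gives $z(t)=-t\,\partial_t\Psi(0,0)+O(t^2)$ with $\Psi(z(t),t)=v_*$.

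For small $t>0$, the curve $v_0+z(t)\chi$ lies entirely in $\Omega$. Indeed, on a fixed small interval about $\tau=0$ we have $\rho(v_0+z(t))\leq\rho(v_0)-ct/2<0$, and outside this interval $v_0$ ranges over a compact subset of $\Omega$. By \eqref{eq:radial}, the Hessian of the associated model lies in $\Int K$. Lemma~\ref{lem:heat} now gives $A_{v_*}\in\Int K$, a contradiction.
\end{proof}

\section{Spheres which develop a prescribed second fundamental form}\label{sec:example}
In this section, $K$ is a curvature condition with the following two properties, where $\nu$ is a unit vector.
\begin{itemize}
\item[(i)] The tensor $I\otimes\nu$ lies in $\Int K$.
\item[(ii)] There is an open set $\Ocal\subset\Sym^2(\R^n)$ which contains $I+s\,\xi\otimes\xi$ for all $s\geq0$ and all unit vectors $\xi$, and such that $h\otimes\nu\in K$ for all $h\in\Ocal$.
\end{itemize}
Fix $B_0\in V$, and let $\Bcal$ be the closed unit ball about $B_0$. Choose $\eps_0\in(0,1)$ such that $K$ contains the $2\eps_0$-neighborhood of every $I\otimes\nu$.

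\subsection{The ansatz for the initial sphere}
Choose a basis of $\Sym^2(\R^n)$ consisting of tensors $\xi\otimes\xi$ with $|\xi|=1$. Form its tensor products with the standard basis vectors of $\R^k$ and with their negatives, and list them as $\xi_a\otimes\xi_a\otimes\nu_a$, $1\leq a\leq\ell$. The positive and negative parts of the coordinates are continuous functions $c_a\geq0$ on $V$ with
\begin{align*}
E=\sum_{a=1}^\ell c_a(E)\,\xi_a\otimes\xi_a\otimes\nu_a\qquad(E\in V).
\end{align*}
Let $C_0>0$ bound all the $c_a$ on $\{|E|\leq|B_0|+\sqrt n+2\}$.

The first ingredient turns the normal direction. For a smooth curve $\nu:\R\to\Sph^{k-1}$ which is constant near each of $\pm\infty$, the map $w_0(x)=\frac12|x|^2\nu(\log|x|)$ is a model, and
\begin{align*}
D^2w_0=I\otimes\big(\nu+\tfrac12\nu'\big)+\hat x\otimes\hat x\otimes\big(\nu'+\tfrac12\nu''\big).
\end{align*}
Call $\nu$ \emph{slow} if $|\nu'|+|\nu''|\leq\eps_0/(\sqrt n+1)$. In this case
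\begin{align}\label{eq:slow}
|D^2w_0-I\otimes\nu|\leq\eps_0.
\end{align}
Because $k\geq2$, any two unit vectors can be joined by a slow curve which is constant near its ends.

The second ingredient is a convex ridge. Fix a smooth convex function $\psi:\R\to\R$ which vanishes on $(-\infty,0]$ and has $\psi'=1$ on $[1,\infty)$. Given $R_a>0$ and $L_a>R_a$, define
\begin{align*}
\zeta_a(x)&=\gamma_a^{-1}\,\psi(\xi_a\cdot x-R_a)\,\chi(x/L_a),\\
\gamma_a&=(4\pi)^{-n/2}\int_{\R^n}e^{-|x|^2/4}\,\psi''(\xi_a\cdot x-R_a)\,dx>0.
\end{align*}
The function $\zeta_a$ is supported in the annulus $\{R_a\leq|x|\leq2L_a\}$. Since $\psi$ grows linearly, for fixed $R_a$ we have
\begin{align*}
D^2\zeta_a=\gamma_a^{-1}\psi''(\xi_a\cdot x-R_a)\,\chi(x/L_a)\,\xi_a\otimes\xi_a+O(L_a^{-1})
\end{align*}
uniformly on $\R^n$. The coefficient of $\xi_a\otimes\xi_a$ is nonnegative and bounded independently of $L_a$. Hence, for $L_a$ large enough,
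\begin{gather}
I+c\,D^2\zeta_a(x)\in\Ocal\qquad\text{for all }x\in\R^n,\ 0\leq c\leq C_0,\label{eq:ridge1}\\
|P_1D^2\zeta_a(0)-\xi_a\otimes\xi_a|\leq\frac1{2\ell C_0}.\label{eq:ridge2}
\end{gather}

We choose the radii and the curve $\nu$ successively. Start with $R_1=1$ and $\nu=\nu_1$ for $|x|\leq R_1$. Once $R_a$ is known, choose $L_a$ so that \eqref{eq:ridge1} and \eqref{eq:ridge2} hold, and keep $\nu=\nu_a$ for $R_a\leq|x|\leq2L_a$. If $a<\ell$, turn $\nu$ slowly to $\nu_{a+1}$, and let $R_{a+1}>2L_a$ be a radius by which the turn is complete. For $|x|\geq L:=2L_\ell$, keep $\nu=\nu_\ell$.

By \eqref{eq:slow}, the tensor $B_*=P_1D^2w_0(0)$ has norm at most $\sqrt n+1$. Thus $0\leq c_a(B-B_*)\leq C_0$ for $B\in\Bcal$. We define the models
\begin{align*}
w_B=w_0+\sum_{a=1}^\ell c_a(B-B_*)\,\zeta_a\,\nu_a\qquad(B\in\Bcal).
\end{align*}

\subsection{Verification of the initial condition}
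We claim that $M_\lambda(w_B)$ satisfies $K$ for all $B\in\Bcal$ once $\lambda$ is small. Over the annulus $\{\lambda R_a\leq|x|\leq2\lambda L_a\}$, it is a hypersurface of $\R^n\oplus\R\nu_a$. Its scalar second fundamental form there is
\begin{align*}
I+c_a(B-B_*)\,D^2\zeta_a(x/\lambda)+O(\lambda).
\end{align*}
This belongs to $\Ocal$ for small $\lambda$, since the matrices in \eqref{eq:ridge1} form a compact set. Off these annuli, \eqref{eq:initialA} and \eqref{eq:slow} show that $A$ is within $2\eps_0$ of some $I\otimes\nu$. This proves the claim.

The normal bundle is flat. Over the annuli, all shape operators at a point are proportional. Elsewhere the sphere is $O(n)$-invariant, so its shape operators are simultaneously diagonal.

\subsection{Mean curvature flow starting from the sphere}
By \eqref{eq:ridge2},
\begin{align*}
|P_1D^2w_B(0)-B|
=\Big|\sum_ac_a(B-B_*)\big(P_1D^2\zeta_a(0)-\xi_a\otimes\xi_a\big)\otimes\nu_a\Big|\leq\frac12.
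\end{align*}
So Lemma~\ref{lem:attain} applies with $(x_0,t_0)=(0,1)$, and we have proved the following.

\begin{theorem}\label{thm:universal}
Let $K$ satisfy \textup{(i)} and \textup{(ii)}. For every $B_0\in V$ and $\eps>0$, there is an embedded sphere with flat normal bundle which satisfies $K$, and whose mean curvature flow has second fundamental form $B_0$ at some point and some time $t\in(0,\eps)$. In particular, if $K$ is preserved, then $K=V$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking for $\Ocal$ the positive definite matrices. For its first assertion, we rescale $K$ so that (i) holds. For the second, we let $K$ be the union of the convex tensors and the $\eps$-neighborhoods of the tensors $I\otimes\nu$.

\section{A bound for scale invariant conditions}\label{sec:quant}
Let $K$ be as in Theorem~\ref{thm:quant}, and let $\Omega\subset\C$ be the domain in Theorem~\ref{thm:criterion}. By hypothesis, $[0,\sqrt{40n}+43]\subset\Omega$.

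\subsection{Convexity of the slice}
\begin{lemma}\label{lem:convex}
The domain $\Omega$ is convex.
\end{lemma}

\begin{proof}
Suppose not. Then some triangle has two sides in $\Omega$ but not the third, since otherwise every polygonal path in $\Omega$ could be shortened to a segment. Choose affine coordinates $(s_1,s_2)$ in which these two sides are the unit segments on the axes. For small $\beta>0$, the triangle
\begin{align*}
T=\{s_1,s_2\geq0,\ s_1+s_2\leq1+\beta\}
\end{align*}
still has its two sides on the axes in $\Omega$. Put $p=s_1+s_2-\theta(s_1-s_2)^2$, where $0<\theta<\beta/(1+\beta)^2$. Then $p>1$ on the third side of $T$, while $p\leq1$ at some point of $T\setminus\Omega$. So the minimum of $p$ on $T\setminus\Omega$ is attained at an interior point $v_*$ of $T$. The gradient of $p$ does not vanish, and $D^2p$ is negative on the tangent lines of its level curves. A positive multiple of $p-p(v_*)$ thus satisfies the hypotheses of Theorem~\ref{thm:criterion} with $\kappa<0$, a contradiction.
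\end{proof}

\subsection{The length of the slice}
\begin{lemma}\label{lem:length}
If $X=\sup(\Omega\cap\R)$ is finite, then $X\leq\sqrt{40n}+43$.
\end{lemma}

\begin{proof}
For $0<x<X$, let $b(x)=\sup\{y\mid x+iy\in\Omega\}>0$. If $b(x)=\infty$ for some $x$, then by convexity and symmetry $\Omega$ is a vertical strip or half-plane. Then \eqref{eq:criterion} fails at $X+i$ with $\rho=\re v-X$. So $b$ is finite and concave.

Almost everywhere, $b$ has a second order Taylor expansion. At such a point, apply Theorem~\ref{thm:criterion} to parabolas which touch the graph of $b$ from below, and let their second derivatives increase to $b''$. Here $\n=(i-b')/\sqrt{1+b'^2}$, and $\kappa\to-b''/(1+b'^2)^{3/2}$. With $m(x)=x(n+x)$, we obtain
\begin{align}\label{eq:bineq}
b^2\leq\frac{-2b''}{(1+b'^2)^2}\,\big(m'b-mb'+b'b^2\big).
\end{align}
Concavity and positivity give $b'\geq-b/(X-x)$. Therefore
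\begin{align*}
m'b-mb'\leq b\,\frac{nX+2xX-x^2}{X-x}\leq b\,\frac{X(n+X)}{X-x}.
\end{align*}
Put $b'_+=\max\{b',0\}$ and $G=-2b''b'_+/(1+b'^2)^2\geq0$. Almost everywhere, $G$ is the derivative of the nondecreasing function $1/(1+(b'_+)^2)$, so $\int_0^XG\leq1$. Now \eqref{eq:bineq} gives
\begin{align}\label{eq:sturm}
(1-G)(X-x)\leq2X(n+X)\,\frac{-b''}{b}\qquad\text{almost everywhere}.
\end{align}

The singular part of the distributional second derivative of $b$ is nonpositive. Hence every Lipschitz function $\varphi$ with compact support in $(0,X)$ satisfies
\begin{align*}
\int_0^X\frac{-b''}{b}\varphi^2
\leq\int_0^Xb'\Big(\frac{\varphi^2}b\Big)'
=\int_0^X\varphi'^2-\Big(\varphi'-\frac{b'}b\varphi\Big)^2
\leq\int_0^X\varphi'^2.
\end{align*}
Take $\varphi=(x(X-x)-\theta)_+$ and let $\theta\downarrow0$. This yields $\int_0^X(-b''/b)\,x^2(X-x)^2\leq X^3/3$. Next we multiply \eqref{eq:sturm} by $x^2(X-x)^2$ and integrate. Since $x^2(X-x)^3$ has integral $X^6/60$ and maximum $\frac{108}{3125}X^5<X^5/20$, we find
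\begin{align*}
\frac{X^6}{60}-\frac{X^5}{20}\leq\frac23X^4(n+X).
\end{align*}
This is $X^2\leq40n+43X$, and the lemma follows.
\end{proof}

Since $\Omega$ is open and contains $\sqrt{40n}+43$, the two lemmas show that $[0,\infty)\subset\Omega$. So $K$ has properties (i) and (ii) of Section~\ref{sec:example}, with $\Ocal=\{h\mid h\otimes\nu\in\Int K\}$. Theorem~\ref{thm:universal} gives $K=V$, which proves Theorem~\ref{thm:quant}.

\section{Convergence to a round point}\label{sec:conv}
Let $F:M^n\to\R^{n+k}$ be a closed connected immersion satisfying \eqref{eq:pinch}. Below, $c$ and $C$ are positive constants depending only on $n$, $k$ and $\delta$, and $\eps$ is small in terms of these three numbers.

\subsection{Total curvature and a H\"older estimate}
For a unit normal $\xi$, the shape operator is $S^\xi=\langle\xi,\nu\rangle h+\langle A^-,\xi\rangle$. Hence
\begin{align}\label{eq:det}
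|\det S^\xi|\geq\big(\delta|\langle\xi,\nu\rangle|-\eps\big)_+^n\,|H|^n.
\end{align}
Call a unit normal $\xi$ at $x$ \emph{supporting} if $F(M)$ lies in a closed half-space bounded by $F(x)+\xi^\perp$. Let $\mathcal N$ be the set of unit normals which are not supporting.

\begin{lemma}\label{lem:total}
We have $\int_M|A|^n\leq C$ and $\int_{\mathcal N}|\det S^\xi|\leq C\eps^n$.
\end{lemma}

\begin{proof}
For almost every $a\in\Sph^{n+k-1}$, the function $\langle F,a\rangle$ is Morse. Let $\mu_i(a)$ be its number of critical points of index $i$. Put $\mu=\sum_i\mu_i$ and $\mu'=\mu-\mu_0-\mu_n$. Since $M$ is connected, the Morse inequalities give $\mu_0\leq1+\mu_1$ and $\mu_n\leq1+\mu_{n-1}$. As $n\geq2$, it follows that $\mu-2\leq3\mu'$.

Following \cite{ChernLashof57}, we apply the area formula to the map $(x,\xi)\mapsto\xi$ on the unit normal bundle, whose Jacobian is $|\det S^\xi|$. If $S^\xi$ is indefinite, then $|\langle\xi,\nu\rangle|\leq\eps/\delta$, and so $|S^\xi|\leq C\eps|H|$. Together with \eqref{eq:det}, this gives
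\begin{align*}
c\int_M|H|^n\leq\int\mu\,da,\qquad
\int(\mu-2)\,da\leq3\int\mu'\,da\leq C\eps^n\int_M|H|^n.
\end{align*}
For small $\eps$ we conclude that $\int_M|H|^n\leq C$, and $|A|\leq2|H|$ gives the first assertion. The second follows because at most $\mu(a)-2$ critical points are neither a global maximum nor a global minimum.
\end{proof}

The next lemma applies Morrey's argument for quasiconformal maps \cite{Morrey38} on two-dimensional slices.

\begin{lemma}\label{lem:holder}
Suppose that part of $M$ is the graph of $f:B_1\subset\R^n\to\R^k$ with $|Df|\leq1$. Then, in any orthonormal coordinates on $\R^n$,
\begin{align}\label{eq:jacobian}
\langle f_{11},f_{22}\rangle-|f_{12}|^2\geq c|D^2f|^2.
\end{align}
Moreover, $[Df]_{C^\alpha(B_{1/2})}\leq C$ for some $\alpha=\alpha(n,k,\delta)\in(0,1)$.
\end{lemma}

\begin{proof}
The projection $\pi$ from $\R^k$ to the normal space has bounded inverse, and $\pi f_{ij}=A_{ij}$. Hence $f_{ij}=h_{ij}\,\pi^{-1}\nu+O(\eps|H|)$, where $|\pi^{-1}\nu|\geq1$ and $(h_{ij})\geq\delta|H|I$. This gives \eqref{eq:jacobian}.

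Consider discs $D_r$, $r\leq1/4$, parallel to the first two axes and with a common center in $B_{3/4}$. Put $E(r)=\int_{D_r}|D^2f|^2$, and let $\bar f_1$ be the mean of $f_1$ on $\partial D_r$. By \eqref{eq:jacobian} and Stokes' theorem,
\begin{align*}
E(r)\leq C\int_{\partial D_r}\langle f_1-\bar f_1,df_2\rangle.
\end{align*}
Using $|Df|\leq1$ we get $E^2\leq CrE'$, and integration over $[1/8,1/4]$ gives $E(1/8)\leq C$. Using Wirtinger's inequality instead we get $E\leq CrE'$. Thus $E(r)\leq Cr^{2\alpha}$ for $r\leq1/8$. Morrey's Dirichlet growth lemma bounds the H\"older seminorm of $Df$ on every two-dimensional slice of $B_{1/2}$, and any two points lie in such a slice.
\end{proof}

\subsection{Convergence to a convex hypersurface}
\begin{lemma}\label{lem:compact}
Let $F_j:M_j\to\R^{n+k}$ be closed connected immersions satisfying \eqref{eq:pinch} with fixed $\delta$ and with $\eps_j\to0$. After rescaling, translation and reparametrization, a subsequence converges in $C^1$ to a closed embedded convex $C^1$ hypersurface $\Sigma$ of an affine $(n+1)$-plane $\Pi$.
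\end{lemma}

\begin{proof}
\emph{Step 1: a nonflat limit.} Let $r_j(x)$ be the supremum of the radii $r$ such that a neighborhood of $x$ is a graph with $|Df|\leq1$ over the $r$-ball in the tangent plane at $x$. Rescale so that $\inf r_j=2$. Choose $x_j$ with $r_j(x_j)<3$, and translate $F_j(x_j)$ to the origin. By Lemma~\ref{lem:holder}, the graph charts of radius $1/2$ are uniformly bounded in $C^{1,\alpha}$. We apply the Arzel\`a--Ascoli theorem and patch the charts in the usual way (cf.\ \cite{Langer85}). A subsequence then converges, in the pointed $C^1$ sense, to a complete connected $C^{1,\alpha}$ immersion $F_\infty:M_\infty\to\R^{n+k}$. It is not a plane, for otherwise $r_j(x_j)\to\infty$. By Lemma~\ref{lem:total}, the graph functions also converge weakly in $W^{2,n}$, and $\int_{M_\infty}|A|^n<\infty$.

\emph{Step 2: the limit is a convex hypersurface.} Let $Z\neq\emptyset$ be the closed set of points of $M_\infty$ which have no neighborhood mapped into an $n$-plane. Let $U$ be a small graph neighborhood of a point $z\in Z$, and let $U_j\subset M_j$ correspond to it. Then $\liminf\int_{U_j}|H|^n>0$. By Lemma~\ref{lem:total}, there are points $y_j\in U_j$ at which the integral of $|\det S^\xi|/|H|^n$ over the nonsupporting unit normals tends to zero. By \eqref{eq:det}, the measure of this set of normals tends to zero. Pass to a subsequence with $y_j\to y\in\overline U$. Failure to be supporting is an open condition, so every unit normal of $F_\infty$ at $y$ is supporting.

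Two nonzero vectors which are not positive multiples of one another are strictly separated by some linear hyperplane. Hence the projection of $F_\infty(M_\infty)-F_\infty(y)$ to the normal space at $y$ lies in a ray. The affine hull of $F_\infty(M_\infty)$ is therefore an $(n+1)$-plane $\Pi$, and within $\Pi$ the image lies on one side of the tangent plane at $y$. Shrinking $U$, we get the same property at $z$. On a component of $M_\infty\setminus Z$ the affine tangent plane is constant, and it agrees with the one at a boundary point, which lies in $Z$. So every tangent plane supports the image in $\Pi$.

Thus $F_\infty$ maps into the boundary of the closed convex hull $\Dcal\subset\Pi$ of its image. By invariance of domain it is a local homeomorphism, and hence a local isometry, into $\partial\Dcal$. By completeness it covers a component $\Sigma$ of $\partial\Dcal$.

\emph{Step 3: the limit is compact.} For smooth hypersurfaces this would follow from Hamilton's pinching theorem \cite{Hamilton94}. We give an argument that applies to our $W^{2,n}$ limit. Let $N$ be the inner unit normal of $\Sigma$, and let $h\geq0$ be its second fundamental form. The left side of \eqref{eq:jacobian} equals $\partial_1\langle f_1,f_{22}\rangle-\partial_2\langle f_1,f_{12}\rangle$, so it converges in distributions. The right side is weakly lower semicontinuous. Hence \eqref{eq:jacobian} holds almost everywhere in the limit, first for a countable dense set of coordinate systems and then for all. It follows that
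\begin{align}\label{eq:limitpinch}
|h|^n\leq C\det h\qquad\text{almost everywhere on }\Sigma.
\end{align}

Suppose that $\Dcal$ is unbounded. Then it contains a ray, whose direction $e$ satisfies $\langle N,e\rangle\geq0$. The form $\langle\cdot,e\rangle\,d\mathrm{vol}$ on $\Sph^n$ has integral zero, so it equals $d\omega$ for a smooth form $\omega$. Since $N$ is continuous and locally $W^{1,n}$, approximation gives $d(N^*\omega)=N^*d\omega$ weakly. By convexity, $\Sigma\cap B_{2R}$ has area at most $CR^n$. Therefore
\begin{align*}
\int_\Sigma\chi(x/R)\langle N,e\rangle\det h
\leq\frac CR\int_{\Sigma\cap B_{2R}\setminus B_R}|h|^{n-1}
\leq C\Big(\int_{\Sigma\setminus B_R}|h|^n\Big)^{\frac{n-1}n},
\end{align*}
and the right side tends to zero as $R\to\infty$. So $\det h=0$ almost everywhere on $\{\langle N,e\rangle>0\}$. Almost everywhere on $\{\langle N,e\rangle=0\}$, the gradient of $\langle N,e\rangle$ vanishes, which means that the tangent vector $e$ is in the kernel of $h$. By \eqref{eq:limitpinch}, $h=0$ almost everywhere, contrary to Step~1.

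Hence $\Sigma$ is a sphere. It is simply connected, so $F_\infty$ is an embedding. As $M_\infty$ is compact and each $M_j$ is connected, the pointed convergence is convergence of the whole immersions.
\end{proof}

\subsection{The flows of the approximating submanifolds}
Suppose that Theorem~\ref{thm:conv} fails for some $\delta$. Then Lemma~\ref{lem:compact} gives $M_j\to\Sigma$ in $C^1$, where no $M_j$ shrinks to a round point.

By White's regularity theorem \cite{White05}, there is $\eps_1=\eps_1(n,k)\in(0,1)$ with the following property. If the Gaussian density ratios of a smooth closed flow on $[0,T)$ are at most $1+\eps_1$, at all centers $(y,t)$ and all scales up to $\sqrt t$, then $|A|^2\leq C/t$. Since $\Sigma$ is compact, embedded and $C^1$, there is $t_0>0$ such that, for large $j$,
\begin{align*}
\int_{M_j}(4\pi t)^{-n/2}e^{-|x-y|^2/4t}\leq1+\eps_1\qquad(y\in\R^{n+k},\ 0<t\leq t_0).
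\end{align*}
By Huisken's monotonicity formula \cite{Huisken90}, the flows of the $M_j$ therefore exist on $[0,t_0]$ with $|A|^2\leq C/t$. A subsequence converges smoothly for $t>0$ to a flow $\Sigma_t$ of closed submanifolds. These are embedded with multiplicity one, because the densities are less than two. They lie within $C\sqrt t$ of $\Sigma$. The maximum principle, applied to the affine functions vanishing on $\Pi$, gives $\Sigma_t\subset\Pi$.

We check that $\Sigma_t$ is convex for small $t$. Put the origin in the interior of $\Dcal$. For small $\theta>0$, choose a smooth strictly convex $\Gamma\subset\Pi$ such that $\Sigma$ lies strictly between $\Gamma$ and $(1+\theta)\Gamma$. Its flow $\Gamma_t$ is convex, and it encloses a fixed ball $B_r$ for a fixed time, independently of $\theta$. By avoidance, $\Sigma_t$ lies between $\Gamma_t$ and $(1+\theta)\Gamma_s$, where $s=t/(1+\theta)^2$. Comparison with shrinking spheres shows that $\Gamma_t$ encloses $(1-\sqrt{2n(t-s)}/r)\Gamma_s$. So $\Sigma_t$ lies between $\Gamma_t$ and $(1+o(1))\Gamma_t$ as $\theta\to0$. It is thus contained in the boundary of a convex body. Being a closed $n$-manifold, it equals that boundary.

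By the strong maximum principle \cite{Hamilton86}, $\Sigma_t$ is strictly convex for small $t>0$. By Huisken's theorem \cite{Huisken84}, its flow shrinks to a round point, so it satisfies the strict inequality \eqref{eq:AB} at some time $t_1$. By continuous dependence on smooth initial data, the flow of $M_j$ exists until $t_1$ and satisfies \eqref{eq:AB} at that time when $j$ is large. It then shrinks to a round point by the theorem of Andrews and Baker \cite{AndrewsBaker10}. This contradiction proves Theorem~\ref{thm:conv}.

\end{document}
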